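\documentclass[a4paper,11pt,reqno]{amsart}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\sort}{\operatorname{SORT}}

\begin{document}

\title[Sorting shifted tabloids]{A short proof of Fischer's theorem on jeu de taquin for shifted standard tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer proved that sorting the fillings of a shifted Ferrers diagram row by row with jeu de taquin produces each shifted standard tableau the same number of times, namely the product of the hook-lengths. She asked for a shorter proof, and we give one. A symmetry of the sorting procedure reduces the theorem to counting the fillings whose smallest entries end up in the first row. This count follows from a telescoping identity for a single slide. The proof is elementary and self-contained. In particular, it does not assume the hook-length formula.
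\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a strict partition of $n$, so that $\lambda_1>\dots>\lambda_r>0$ and $\lambda_1+\dots+\lambda_r=n$. Its {\it shifted Ferrers diagram} is the set of cells
$$
D=\{(i,j): 1\le i\le r,\ i\le j\le \lambda_i+i-1\},
$$
drawn with $(i,j)$ in row $i$ and column $j$. A {\it shifted tabloid} is a bijection $T:D\to\{1,\dots,n\}$, and $T(x)$ is the {\it entry} of the cell $x$. A shifted tabloid whose rows and columns increase is a {\it shifted standard tableau}. All shapes in this paper are shifted, so we usually omit that word.

The {\it hook} of $(i,j)$ consists of the cell itself, the cells to its right in row $i$, the cells below it in column $j$ and, if $j<r$, the whole of row $j+1$. Its size is the {\it hook-length} $h_{i,j}$. The following formula is classical.

\begin{theo}[\cite{thrall}]
\label{hlf}
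There are exactly $n!/\prod_{(i,j)\in D}h_{i,j}$ shifted standard tableaux of shape $\lambda$.
\end{theo}

For $\lambda=(4,2,1)$, the hook-lengths are $6,5,4,1$ in the first row, $3,2$ in the second and $1$ in the third. This gives $7!/720=7$ tableaux.

Theorem~\ref{hlf} has a probabilistic proof by Sagan \cite{sagan}, an inductive proof by Bandlow \cite{band}, and bijective treatments by Krattenthaler \cite{kratt} and Konvalinka \cite{konv}. For ordinary shapes, Novelli, Pak and Stoyanovskii \cite{NPS} explained the corresponding formula by a sorting procedure that reaches every standard tableau from exactly $\prod h_{i,j}$ tabloids. Fischer \cite{fis} proved that rowwise sorting has this property for shifted shapes. This is the main theorem of her paper, stated below as Theorem~\ref{main}. It is stronger than Theorem~\ref{hlf}, which only determines the average size of a fibre. Riegler and Neumann \cite{RN} have studied the same question for other posets.

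The only proof of Theorem~\ref{main} that we know of is the original one. It encodes the slides in a hook tabloid by means of two algorithms with three stages each. Showing that these algorithms are mutually inverse takes a long analysis of how sliding paths meet near the main diagonal, and Fischer remarks that a shorter proof would be of interest.

\medskip

The purpose of this paper is to give such a proof. We count the fibres without labelling their elements, so we obtain the whole of Theorem~\ref{main} but no explicit encoding by hook tabloids. In return, we never have to compare two sliding paths. There are two ingredients. The first is the symmetry between the order of sorting and the result of sorting. It is also due to Fischer \cite{sym}, and we reprove it in a few lines. The second, which we believe to be new, is a weight on tableaux with the following property: summing it over all outcomes of one slide multiplies it by a factor that depends only on the starting cell.

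\section{Modified jeu de taquin}
\label{jeu}

In this section we recall the sorting procedure of \cite{NPS,fis}, allowing an arbitrary order as in \cite{sym}, and we state the main theorem.

\medskip

{\bf Notation.} The {\it successors} of a cell $(i,j)$ are those of the cells $(i,j+1)$ and $(i+1,j)$ that belong to $D$. A list $(x_1,\dots,x_k)$ of distinct cells of $D$ is a {\it standard sequence} if every successor of a listed cell appears later in the list. A final segment of a standard sequence is again standard. We identify a standard tableau with the list of its cells in order of increasing entry. The standard tableaux are then exactly the standard sequences of length $n$.

\medskip

{\bf Sliding an entry.} To {\it slide} the entry $e$ of a tabloid, repeat the following for as long as some successor of the current cell of $e$ holds an entry smaller than $e$: exchange $e$ with the smallest entry held by a successor of that cell.

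\medskip

{\bf Sorting along a tableau.} Let $P=(x_1,\dots,x_n)$ be a standard tableau and $T$ a tabloid. Slide the entry in $x_n$, then the entry in $x_{n-1}$, and so on down to $x_1$. The result is a standard tableau (see Lemma~\ref{slide}), which we denote by $\sort_P(T)$.

Let $P_0$ list the rows from top to bottom, each from left to right. Sorting along $P_0$ therefore treats the rows from bottom to top, each from right to left. The map $\sort_{P_0}$ is the one called $\operatorname{STAND\_SPLIT}$ in \cite{fis}.

\begin{ex}
When the tabloid on the left is sorted along $P_0$, the entries that move in their own slides are $6$, $5$, $3$ and $7$.
$$
\begin{matrix}7&3&5&1\\&6&2&\\&&4&\end{matrix}
\ \xrightarrow{\ 6\ }\
\begin{matrix}7&3&5&1\\&2&4&\\&&6&\end{matrix}
\ \xrightarrow{\ 5,\,3\ }\
\begin{matrix}7&1&3&5\\&2&4&\\&&6&\end{matrix}
\ \xrightarrow{\ 7\ }\
\begin{matrix}1&2&3&5\\&4&6&\\&&7&\end{matrix}
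$$
\end{ex}

\begin{theo}[{\cite[Theorem 2]{fis}}]
\label{main}
For every shifted standard tableau $S$ of shape $\lambda$, exactly $\prod_{(i,j)\in D}h_{i,j}$ shifted tabloids $T$ satisfy $\sort_{P_0}(T)=S$.
\end{theo}

Since there are $n!$ tabloids, this implies Theorem~\ref{hlf}, as well as the following.

\begin{cor}[\cite{fis}]
If $T$ is a uniformly random shifted tabloid of shape $\lambda$, then $\sort_{P_0}(T)$ is a uniformly random shifted standard tableau of that shape.
\end{cor}

In Section~\ref{op} we express sorting by a symmetric matrix and reduce Theorem~\ref{main} to a statement about the first row, Theorem~\ref{key}. In Section~\ref{weight} we define the weight and give examples. In Section~\ref{proof} we use it to prove Theorem~\ref{key}.

\section{The Operator $\Omega$}
\label{op}

{\bf The involutions $\tau_i$.} For $1\le i<k$, let $\tau_i$ act on a standard sequence $(x_1,\dots,x_k)$ as follows. If $x_{i+1}$ is a successor of $x_i$, it does nothing. Otherwise it interchanges $x_i$ and $x_{i+1}$. This is an involution on standard sequences, and $\tau_i\tau_j=\tau_j\tau_i$ if $|i-j|\ge2$. The use of these involutions to describe jeu de taquin goes back to Haiman \cite{haiman} and to Malvenuto and Reutenauer \cite{MR}; see also \cite{stan,AKS}.

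If $R=(x_1,\dots,x_k)$ and $(y,R)=(y,x_1,\dots,x_k)$ is standard, we write
$$
R^{(p)}=\tau_p\cdots\tau_2\tau_1(y,R),\qquad 0\le p\le k .
$$
The cell $y$ will always be clear from the context.

\begin{lem}
\label{slide}
Let $(y,R)$ be a standard sequence. Suppose that the entries of a tabloid increase along $R$, and that exactly $p$ of them are smaller than the entry $e$ in $y$. Then sliding $e$ affects only cells of $(y,R)$, and afterwards the entries increase along $R^{(p)}$.
\end{lem}

{\it Proof.} Let $t_1<\dots<t_k$ be the entries along $R$. We claim that for each $q\le p$ there is a moment in the slide at which the cells holding
$$
t_1,\dots,t_q,\ e,\ t_{q+1},\dots,t_k
$$
form the sequence $R^{(q)}$. For $q=0$ this is the start of the slide. Consider such a moment for some $q<p$. As $R^{(q)}$ is standard, the successors of the cell of $e$ hold entries from among $t_{q+1},\dots,t_k$. If one of them holds $t_{q+1}$, the next move exchanges $e$ with $t_{q+1}$, and the list of cells for $q+1$ is then $R^{(q)}$ again. If none does, we stay at the same moment, and the list for $q+1$ is $R^{(q)}$ with positions $q+1$ and $q+2$ interchanged. In both cases we get $\tau_{q+1}R^{(q)}$, which proves the claim. For $q=p$ all successors of the cell of $e$ hold larger entries, so the slide is over. \qed

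\medskip

We regard $\tau_1,\dots,\tau_{n-1}$ as linear operators on the rational vector space whose basis is the set of standard tableaux. Being involutions of the basis, they are symmetric matrices. For $1\le i\le n$ put
$$
C_i=1+\tau_i+\tau_{i+1}\tau_i+\dots+\tau_{n-1}\cdots\tau_{i+1}\tau_i,
\qquad
\Omega_i=C_iC_{i+1}\cdots C_n .
$$
Thus $C_n=\Omega_n=1$. We also set $\Omega_{n+1}=1$ and $\Omega=\Omega_1$.

\begin{lem}
\label{code}
Let $P=(x_1,\dots,x_n)$ be a standard tableau. Start with the empty sequence $R$ and, for $i=n,\dots,1$, replace $R$ by $R^{(p_i)}$, where $y=x_i$ and $0\le p_i\le n-i$. The results of the $n!$ choices of $(p_1,\dots,p_n)$ are, with multiplicity, the tableaux $\sort_P(T)$ for all tabloids $T$. In other words,
$$
\sum_T\sort_P(T)=\Omega P .
$$
\end{lem}

{\it Proof.} When the turn of $x_i$ comes, it still holds $T(x_i)$, and the entries of $x_{i+1},\dots,x_n$ have only been permuted among themselves. By Lemma~\ref{slide}, $\sort_P(T)$ is therefore the result of choosing $p_i=|\{l>i:T(x_l)<T(x_i)\}|$. These numbers form the Lehmer code of the permutation $T(x_1),\dots,T(x_n)$, and each code occurs exactly once. \qed

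\begin{lem}[\cite{sym}]
\label{symm}
The matrix $\Omega$ is symmetric.
\end{lem}

{\it Proof.} We show by downward induction that each $\Omega_i$ is symmetric, starting from $\Omega_{n+1}=\Omega_n=1$. Let $i<n$. Transposing $\Omega_{i+1}=C_{i+1}\Omega_{i+2}$ gives $\Omega_{i+1}=\Omega_{i+2}C_{i+1}^{t}$. Since $C_i=1+C_{i+1}\tau_i$, we obtain
$$
\Omega_i=\Omega_{i+1}+C_{i+1}\,(\tau_i\Omega_{i+2})\,C_{i+1}^{t}.
$$
The symmetric matrices $\tau_i$ and $\Omega_{i+2}$ commute, so their product is symmetric. Hence so is $\Omega_i$. \qed

\medskip

The symmetry lets us trade Theorem~\ref{main}, which concerns one order and all results, for a statement about all orders and one kind of result. From now on we write $m=\lambda_1$.

\begin{theo}
\label{key}
Let $P$ be any shifted standard tableau of shape $\lambda$. The number of tabloids $T$ for which the first row of $\sort_P(T)$ is $1,2,\dots,m$ equals $(n-m)!\,\prod_{j=1}^m h_{1,j}$.
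\end{theo}

{\it Proof of Theorem~\ref{main} from Theorem~\ref{key}.} We use induction on $r$. For $r=1$ there is one standard tableau and the product of the hook-lengths is $n!$. Let $r\ge2$, and let $E$ be the sum of all standard tableaux with first row $1,\dots,m$.

Rows $2,\dots,r$ of $D$ form a translate of the diagram of $(\lambda_2,\dots,\lambda_r)$, with the same hook-lengths. Let $H$ be the product of these hook-lengths. The induction hypothesis and Lemma~\ref{code} for the smaller diagram give $\Omega_{m+1}P_0=H\cdot E$. On the other hand, $\Omega_{m+1}$ is a sum of $(n-m)!$ products of operators $\tau_i$ with $i>m$, and each such operator fixes $E$. Thus $\Omega_{m+1}E=(n-m)!\,E$. Applying $C_1\cdots C_m$ to both equations yields
$$
\Omega P_0=\frac{H}{(n-m)!}\;\Omega E .
$$
By Lemma~\ref{symm}, the coefficient of $S$ in $\Omega E$ is the sum of the coefficients in $\Omega S$ of the tableaux with first row $1,\dots,m$. By Lemma~\ref{code} and Theorem~\ref{key} with $P=S$, this sum is $(n-m)!\prod_j h_{1,j}$. So the coefficient of $S$ in $\Omega P_0=\sum_T\sort_{P_0}(T)$ is $H\prod_jh_{1,j}$, as required. \qed

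\section{The Weight $\Phi$}
\label{weight}

Let $u$ be an indeterminate. For integers $c\ge0$ define
$$
\alpha_c=\frac1{u-c-1},\qquad
\beta_c=\frac{u-c}{(u+c)(u-c-1)},
$$
$$
\varphi_c=1+\alpha_c+\beta_c=\frac{(u-c)(u+c+1)}{(u-c-1)(u+c)} .
$$
From $1+\alpha_{c+1}=(u-c-1)/(u-c-2)$ and $\beta_0=\alpha_0$ one checks at once that
\begin{equation}
\label{three}
\alpha_c(1+\alpha_{c+1})=\alpha_{c+1},\qquad
\beta_c(1+\alpha_{c+1})=\beta_{c+1}\varphi_c,\qquad
\beta_1\varphi_0=\alpha_1 .
\end{equation}

\medskip

{\bf The weight of a word.} A {\it word} is a finite sequence of nonnegative integers, called its letters. A {\it signing} of a word replaces each letter $c$ either by $c^+$, which has weight $\alpha_c$, or by $c^-$, which has weight $\beta_c$. The weight of the signing is the product of these weights. A signing is {\it increasing} if it is strictly increasing in the order
$$
\dots<2^-<1^-<0^-<0^+<1^+<2^+<\cdots .
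$$
Let $w(A)$ be the total weight of the increasing signings of the word $A$. The empty word has weight $1$. (Using two copies of each letter is a familiar device for shifted tableaux; see \cite{sagan2,worley}.)

\medskip

{\bf The weight of a standard sequence.} The {\it content} of the cell $x=(i,j)$ is $c(x)=j-i$, and the {\it content word} of $R=(x_1,\dots,x_k)$ is $c(x_1)\cdots c(x_k)$. Let $w_l(R)$ be the weight of the word formed by its first $l$ letters, and put
$$
\Phi(R)=\sum_{l=0}^k\frac{w_l(R)}{(k-l)!}.
$$

\begin{ex}
The increasing signings of the word $102$ are $1^-0^-2^+$ and $1^-0^+2^+$, so $w(102)=\beta_1(\beta_0+\alpha_0)\alpha_2$. A word that contains $010$ as a {\it factor}, that is, as consecutive letters, has weight $0$, because neither $1^-$ nor $1^+$ lies between $0^-$ and $0^+$.
\end{ex}

\begin{ex}
For $\lambda=(3,1)$ there are two standard tableaux $P_0$ and $P_1$, with content words $0120$ and $0102$. The operators $\tau_1$ and $\tau_2$ fix them, and $\tau_3$ interchanges them. Hence $\Omega=(3+\tau_3)(2+\tau_3)(1+\tau_3)=12(1+\tau_3)$. For either order, the total weight of the $24$ sorted tabloids is
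\begin{align*}
12\Phi(P_0)+12\Phi(P_1)
&=1+\frac{8}{u-1}+\frac{24}{(u-1)(u-2)}+\frac{24}{(u-1)(u-2)(u-3)}\\
&=\frac{(u+3)(u+1)}{(u-3)(u-1)} .
\end{align*}
We shall see that the total weight factors in this way for every shape and every order.
\end{ex}

\section{The Proof of Theorem~\ref{key}}
\label{proof}

\begin{center} \sc 5.1. Two lemmas on words \end{center}

\medskip

The first lemma is all we need to know about the geometry of a slide.

\begin{lem}
\label{words}
In the content word of a standard sequence, consecutive letters are different. A factor of the form $cdc$ must be $010$, and it comes from cells $(i,i),(i,i+1),(i+1,i+1)$.
\end{lem}

{\it Proof.} Two listed cells of equal content have the form $(i,j)$ and $(i+s,j+s)$ with $s\ge1$. They are joined in $D$ by the chain of successors $(i,j),(i,j+1),(i+1,j+1),\dots,(i+s,j+s)$, whose $2s-1$ inner cells are listed between them. If $s=1$ and $i<j$, then $(i+1,j)$ is listed between them too. So there is always a cell between them, and there are at least two unless $s=1$ and $i=j$. \qed

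\medskip

Next we define the terms of our telescoping sum. For words $A,B$ and a letter $c$, let
$$
W(A,c,B)=w(AB)+w'(A,c,B),
$$
where $w'(A,c,B)$ is the total weight of those signings of $AcB$ in which both $AB$ and $Ac$ are increasing. Equivalently, $W(A,c,B)$ is the sum over the increasing signings of $AB$ of their weight times a {\it multiplier}. The multiplier is $1$ plus the weights of those of $c^-,c^+$ that exceed the last signed letter of $A$, where both count if $A$ is empty. In particular,
\begin{equation}
\label{ends}
W(\emptyset,c,B)=\varphi_c\,w(B),\qquad W(A,c,\emptyset)=w(A)+w(Ac).
\end{equation}
We say that the pair $(A,B)$ {\it avoids} a letter if $A$ does not end with it and $B$ does not begin with it.

\begin{lem}
\label{local}
Let $A,B$ be words and $c,d$ letters.
\begin{enumerate}
\item[(a)] If $c\ne d$, then $W(A,c,dB)=w(AcdB)+W(Ad,c,B)$.
\item[(b)] If $|c-d|=1$ and $(A,B)$ avoids $c$ and $d$, then $W(Ac,d,B)=W(Ad,c,B)$.
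\item[(c)] If $(A,B)$ avoids $0$ and $1$, then $W(A,0,10B)=W(A01,0,B)$.
\end{enumerate}
\end{lem}

{\it Proof.} (a) The term $w(AdB)$ occurs on both sides. Among the signings counted by $w'(A,c,dB)$, those in which the signed $c$ is smaller than the signed $d$ give $w(AcdB)$. Those in which it is larger give $w'(Ad,c,B)$.

(b) We may assume $d=c+1$. Fix signs for the letters of $A$ and $B$, and one sign for the middle letter of both $AcB$ and $AdB$. With equal signs, $c$ and $d$ are consecutive in the order of signed letters. As $(A,B)$ avoids both, $AcB$ is increasing if and only if $AdB$ is. It remains to compare the weight of the middle letter times the multiplier. For the sign $+$ this is $\alpha_c(1+\alpha_{c+1})$ on the left and $\alpha_{c+1}\cdot1$ on the right. For the sign $-$ it is $\beta_c(1+\alpha_{c+1})$ on the left and $\beta_{c+1}\varphi_c$ on the right. These agree by \eqref{three}.

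(c) In an increasing signing of $A10B$ the middle letters are $1^-0^\pm$. In an increasing signing of $A01B$ they are $0^\pm1^+$. In both cases the remaining condition is that $A$ is increasing with all signs $-$ and $B$ is increasing with all signs $+$. The middle letters and the multiplier contribute $\beta_1(\alpha_0+\beta_0)\varphi_0$ on the left and $(\alpha_0+\beta_0)\alpha_1\cdot1$ on the right. These agree by \eqref{three}. \qed

\medskip

\begin{center} \sc 5.2. The main lemma \end{center}

\begin{lem}
\label{mainlem}
Let $(y,R)$ be a standard sequence of length $k+1$. Then
$$
\sum_{p=0}^k\Phi(R^{(p)})=\varphi_{c(y)}\,\Phi(R).
$$
\end{lem}

{\it Proof.} We first show that for each $l$ with $0\le l\le k$,
\begin{equation}
\label{tele}
\varphi_{c(y)}\,w_l(R)=w_l(R^{(l)})+\sum_{p=0}^l w_{l+1}(R^{(p)}).
\end{equation}
For $0\le p\le l$, let $V_p$ consist of the first $l+1$ letters of the content word of $R^{(p)}$. Put $W_p=W(A,c,B)$, where $V_p=AcB$ and $A$ has length $p$. By \eqref{ends},
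$$
W_0=\varphi_{c(y)}\,w_l(R),\qquad W_l=w_l(R^{(l)})+w(V_l).
$$
Thus \eqref{tele} says that $W_0-W_l=\sum_{p<l}w(V_p)$.

For $p<l$, write $V_p=AcdB$ with $A$ of length $p$. Call $p$ {\it exceptional} if the two displayed letters $cd$ are part of a factor $010$ of $V_p$.

\smallskip

{\it Case 1: $p$ is not exceptional.} We claim that $W_p-W_{p+1}=w(V_p)$. Since $c\ne d$ by Lemma~\ref{words}, Lemma~\ref{local}(a) gives
$$
W_p=w(V_p)+W(Ad,c,B).
$$
If $\tau_{p+1}$ changes $R^{(p)}$, then $V_{p+1}=AdcB$, and the last term is $W_{p+1}$. Otherwise $V_{p+1}=V_p$ and $|c-d|=1$. Since $p$ is not exceptional, Lemma~\ref{words} shows that $(A,B)$ avoids $c$ and $d$. By Lemma~\ref{local}(b), the last term is then $W(Ac,d,B)=W_{p+1}$.

\smallskip

{\it Case 2: $p$ is exceptional.} Write $V_p=A'010B'$, where $A'$ has length $q$ and $p\in\{q,q+1\}$. By Lemma~\ref{words}, the three cells of this factor form a chain of successors, so the involutions $\tau_{q+1}$ and $\tau_{q+2}$ fix $R^{(p)}$. Therefore $R^{(q)}=R^{(q+1)}=R^{(q+2)}$. It follows that the exceptional indices come in disjoint pairs $\{q,q+1\}$, with $cd=01$ at $q$ and $cd=10$ at $q+1$. Again by Lemma~\ref{words}, $(A',B')$ avoids $0$ and $1$. Lemma~\ref{local}(c) now gives
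$$
W_q-W_{q+2}=0=w(V_q)+w(V_{q+1}),
$$
since words with a factor $010$ have weight $0$.

\smallskip

Summing over the non-exceptional indices and the exceptional pairs proves \eqref{tele}.

To finish, expand
$$
\sum_{p=0}^k\Phi(R^{(p)})=\sum_{0\le l\le p\le k}\frac{w_l(R^{(p)})}{(k+1-l)!}
+\sum_{0\le p\le l\le k}\frac{w_{l+1}(R^{(p)})}{(k-l)!}.
$$
For each of the $k+1-l$ values $p\ge l$, the first $l$ cells of $R^{(p)}$ are those of $R^{(l)}$. So the first sum equals $\sum_{l=0}^k w_l(R^{(l)})/(k-l)!$, and the lemma follows from \eqref{tele}. \qed

\medskip

\begin{center} \sc 5.3. The first row \end{center}

\medskip

Fix a standard tableau $P$. The empty sequence has $\Phi=1$. Applying Lemma~\ref{mainlem} to each of the $n$ steps in Lemma~\ref{code}, we obtain
\begin{equation}
\label{prod}
\sum_T\Phi(\sort_P(T))=\prod_{i=1}^r\ \prod_{c=0}^{\lambda_i-1}\varphi_c=\prod_{i=1}^r\frac{u+\lambda_i}{u-\lambda_i}.
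\end{equation}

To evaluate the left side, let $Q$ be a standard tableau and $1\le l\le n$. If the entries $1,\dots,l$ all lie in the first row of $Q$, their contents are $0,1,\dots,l-1$, and
$$
w_l(Q)=(\alpha_0+\beta_0)\alpha_1\cdots\alpha_{l-1}=\frac2{(u-1)(u-2)\cdots(u-l)} .
$$
Otherwise their cells include $(1,1)$, $(1,2)$, $(2,2)$ in this order. The letters $0,1,0$ have no increasing signing, so $w_l(Q)=0$.

Let $N_l$ be the number of tabloids $T$ such that $1,\dots,l$ lie in the first row of $\sort_P(T)$. Then \eqref{prod} becomes
$$
1+\sum_{l=1}^m\frac{2N_l}{(n-l)!\,(u-1)(u-2)\cdots(u-l)}=\prod_{i=1}^r\frac{u+\lambda_i}{u-\lambda_i}.
$$
(An expansion of this kind is Ivanov's generating function for one-row factorial Schur $Q$-functions \cite{ivanov}; see \cite{OO} for the ordinary case. It suggested our choice of $\varphi_c$, but we use no result about these functions.) Multiplying by $u-m$ and setting $u=m$ leaves only the term $l=m$ on the left, and gives
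$$
N_m=(n-m)!\;m!\,\prod_{i=2}^r\frac{m+\lambda_i}{m-\lambda_i}.
$$

It remains to verify the classical identity
\begin{equation}
\label{hooks}
\prod_{j=1}^m h_{1,j}=m!\,\prod_{i=2}^r\frac{m+\lambda_i}{m-\lambda_i}.
\end{equation}
For $j<r$ we have $h_{1,j}=m+\lambda_{j+1}$, which accounts for the numerators. For $r\le j\le m$ we have $h_{1,j}=m-j+g_j$, where $g_j$ is the length of column $j$. These $m-r+1$ numbers decrease strictly with $j$ and lie in $\{1,\dots,m\}$. None of them equals $m-\lambda_i$ with $2\le i\le r$. Indeed, if $i\le g_j$ then $j\le\lambda_i+i-1<\lambda_i+g_j$, and if $i>g_j$ then $j\ge\lambda_i+i>\lambda_i+g_j$. So they are exactly the elements of $\{1,\dots,m\}$ other than $m-\lambda_2,\dots,m-\lambda_r$, which proves \eqref{hooks}.

This completes the proof of Theorem~\ref{key}, and hence of Theorems~\ref{main} and~\ref{hlf}. \qed

\end{document}
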